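# The skew-morphisms of all finite cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács and Nedela classified and counted the skew-morphisms of $\mathbb Z_{p^e}$ for odd primes $p$, and posed the same problem for arbitrary cyclic groups. We solve it for every $n$. All skew-morphisms of $\mathbb Z_n$ are given, without repetition, by one formula in three parameters. The order, power function, kernel and period can be read off from the parameters. We also obtain an explicit, non-recursive formula for the number of skew-morphisms of $\mathbb Z_n$.

## 1. Introduction

A *skew-morphism* of $\mathbb Z_n$ is a permutation $\sigma$ with $\sigma(0)=0$ such that
$$\sigma(k+l)=\sigma(k)+\sigma^{\pi(k)}(l)\qquad(k,l\in\mathbb Z_n)$$
for some *power function* $\pi$, whose values are taken modulo the order of $\sigma$ [JS]. Its *kernel* is the subgroup $\{k:\pi(k)=1\}$, and the index of the kernel is its *skew-type*. Its *period* is the least $j\ge1$ with $\pi\circ\sigma^j=\pi$. It is *smooth* if its period is $1$. We write $S(n)$ for the number of skew-morphisms of $\mathbb Z_n$, $\phi$ for Euler's function, and $v_p$ for the $p$-adic valuation.

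### Previous results

- Kovács and Nedela [KN1] reduced the problem for $n_1n_2$ to the problems for $n_1$ and $n_2$ when $\gcd(n_1,n_2)=\gcd(n_1,\phi(n_2))=\gcd(\phi(n_1),n_2)=1$. In [KN2] they solved it for odd prime powers.
- Conder and Tucker [CT] classified the skew-morphisms that come from regular Cayley maps. Hu, Kwon and Zhang [HKZ] classified the square roots of automorphisms.
- Bachratý and Jajcay [BJ] classified the smooth skew-morphisms. These exhaust the skew-morphisms of $\mathbb Z_n$ exactly when $n=2^en_1$ with $e\le4$ and $n_1$ odd and square-free [B, HKK].
- Du and Hu [DH] classified the skew product groups of cyclic $2$-groups.
- For general $n$, Bachratý and Hagara [BH] gave a recursive characterisation. It builds candidates from smaller skew-morphisms and tests them, and it yields a census for $n\le2000$.
- Hu [H] treated skew-type four. That paper, from September 2026, records the general classification as open. Its Problem 1.1 asks for the skew-morphisms of $\mathbb Z_n$ of prescribed skew-type or prescribed period.

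### New results

For a unit $u$ of a commutative ring, define $[k]_u$ for all $k\in\mathbb Z$ by $[0]_u=0$ and $[k+1]_u=1+u[k]_u$. Thus $[k]_u=1+u+\dots+u^{k-1}$ for $k>0$. The single element of $\mathbb Z_1$ counts as a unit.

**Definition.** Let $q$ be a positive divisor of $n$, and let $x,g\in\mathbb Z_q^\times$. Put
$$d=n/q,\qquad y=1+g[d]_x,\qquad z=x^d .$$
The triple $(q,x,g)$ is *admissible for $n$* if

- **(A1)** $z\equiv1\pmod p$ for every prime $p\mid q$;
- **(A2)** $y$ is a unit of $\mathbb Z_q$;
- **(A3)** $x=1+g[h]_y$ for some integer $h$.

For an admissible triple, $l\mapsto[l]_z$ induces a permutation of $\mathbb Z_q$ (see Section 2). Denote its inverse by $\operatorname{Log}_z$.

**Theorem 1 (classification).** For every $n\ge1$, the formula
$$\sigma_{q,x,g}(k)=k+d\,L(k),\qquad L(k)=\operatorname{Log}_z\!\big(g\,x^{-k}[k]_x\big),$$
defines a bijection from the triples admissible for $n$ onto the skew-morphisms of $\mathbb Z_n$. Moreover, for $\sigma=\sigma_{q,x,g}$:

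1. the order of $\sigma$ is the least $m\ge1$ with $[m]_y=0$;
2. the power function is $\pi(k)=1-hL(k)$;
3. the skew-type is the multiplicative order of $x$ modulo $q$;
4. the period is the multiplicative order of $y$ modulo $q/\gcd(q,x-1)$, and $\sigma$ is smooth if and only if $z=1$.

This solves the Problem of [KN2]. Parts 3 and 4 also answer both parts of [H, Problem 1.1].

For the enumeration, write $t_+=\max(t,0)$ and
$$T_p(j,\mu)=\sum_{f=0}^{j}\phi(p^f)\,p^{(f-\mu)_+}.$$
For an odd prime $p$, put $\delta=1$ if $p\mid d$ and $\delta=0$ otherwise, and define
$$W_p(k,d,o,\mu)=\begin{cases}
(p-1)p^{2k-2}\big(\gcd(d,p-1)-1+\delta\big),& o=1,\ \mu=0,\\
\delta\,(p-1)\,p^{\,k-1+(k-\mu)_+},& o=1,\ \mu\ge1,\\
(1-\delta)\,\phi(o)\,T_p(k-1,\mu),& o>1.
\end{cases}$$
For $p=2$, put $\nu=\max(\mu,1)$ and define
$$W_2(k,d,1,\mu)=\begin{cases}
0,& d\text{ odd},\\
1,& d\text{ even},\ k=1,\\
2^{\,k-1+(k-\nu)_+},& 4\mid d,\ k\ge2,\\
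2T_2(k-2,0)+2^{2k-3},& d\equiv2\ (\mathrm{mod}\ 4),\ k\ge2,\ \nu=1,\\
2T_2(k-2,\nu-1),& d\equiv2\ (\mathrm{mod}\ 4),\ k\ge2,\ \nu\ge2.
\end{cases}$$

**Theorem 2 (enumeration).** For every $n\ge1$,
$$S(n)=\sum_{q\mid n}\ \sum_{(o_p)}\ \prod_{p\mid q}W_p\big(v_p(q),\,n/q,\,o_p,\,v_p(M)\big).$$
The inner sum runs over all choices of a positive divisor $o_p$ of $p-1$ for each prime $p\mid q$, and $M$ is the least common multiple of the $o_p$. The term $q=1$ equals $1$.

Section 6 derives closed forms for several families, including the formula of [KN2].

The only substantial outside result in the proofs is Itô's theorem [I]: *a group that is the product of two abelian subgroups has an abelian commutator subgroup.* The idea of studying skew products of cyclic groups through their commutator subgroups appears in [CT].

## 2. Preliminaries

The following identities hold for all integers $k,l$:
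$$[k+l]_u=[k]_u+u^k[l]_u,\qquad [kl]_u=[k]_u[l]_{u^k},\qquad (u-1)[k]_u=u^k-1. \tag{1}$$
The sequence $[k]_u$ is the orbit of $0$ under the permutation $r\mapsto1+ur$. In a finite ring there is therefore a least $m\ge1$ with $[m]_u=0$, and $[k]_u=[l]_u$ if and only if $k\equiv l\pmod m$.

The next lemma is the familiar full-period property of linear congruential sequences.

**Lemma 3.** Let $p$ be a prime, $k\ge1$, and $u\in\mathbb Z_{p^k}$ with $u\equiv1\pmod p$. If $p=2$ and $k\ge2$, assume also that $u\equiv1\pmod4$. Then $l\mapsto[l]_u$ induces a permutation of $\mathbb Z_{p^k}$ that maps each ideal onto itself.

*Proof.* For $k=1$ the map is the identity. Otherwise, represent $u$ by an integer greater than $1$. The lifting-the-exponent formula $v_p(u^l-1)=v_p(u-1)+v_p(l)$ gives $v_p([l]_u)=v_p(l)$ for $l\ge1$. So the sequence has least period $p^k$ modulo $p^k$, and the resulting permutation preserves divisibility by each power of $p$. ∎

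Whenever $y=1+g[d]_x$ and $z=x^d$, (1) gives
$$g(z-1)=(x-1)(y-1). \tag{2}$$
For an admissible triple with $4\mid q$, both $x$ and $y$ are odd, so $z\equiv1\pmod 4$. By (A1), Lemma 3 and the Chinese remainder theorem, $l\mapsto[l]_z$ induces a permutation of $\mathbb Z_q$. Hence $\operatorname{Log}_z$ is defined. Also $[n]_x=[d]_x[q]_z=0$, so $L(k)$ depends only on $k$ modulo $n$.

We use the standard correspondence with group factorisations (see [KN2]). A *skew triple* is a triple $(G,a,b)$ in which $G=AB$ is a finite group, $A=\langle a\rangle$ has order $n$, $B=\langle b\rangle$, $A\cap B=1$, and $B$ contains no nontrivial normal subgroup of $G$.

Given a skew triple, write
$$ba^k=a^{\sigma(k)}b^{\pi(k)}.$$
The group $G$ acts faithfully on the cosets $a^kB$, with $a$ acting as $t:k\mapsto k+1$ and $b$ acting as $\sigma$. The displayed equation says that $\sigma$ is a skew-morphism with power function $\pi$.

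Conversely, a skew-morphism satisfies $\sigma t^k=t^{\sigma(k)}\sigma^{\pi(k)}$. So $\langle t\rangle\langle\sigma\rangle$ is a transitive permutation group in which $\langle\sigma\rangle$ is the stabiliser of $0$. Thus skew-morphisms of $\mathbb Z_n$ correspond bijectively to isomorphism classes of skew triples.

## 3. The parameters of a skew triple

**Proposition 4.** Let $(G,a,b)$ be a skew triple and $q=|G'|$. Then $G'$ is cyclic, $G'\cap B=1$, and $q\mid n$. Put $d=n/q$. There is a unique $w\in G'$ with $a^d\in wB$, and $w$ generates $G'$. The equations
$$awa^{-1}=w^x,\qquad bab^{-1}=w^ga$$
define a triple $(q,x,g)$ admissible for $n$.

*Proof.* By Itô's theorem, $N=G'$ is abelian. It is the normal closure of $c=bab^{-1}a^{-1}$. Let $x$ and $y$ be the automorphisms $v\mapsto ava^{-1}$ and $v\mapsto bvb^{-1}$ of $N$. They commute, since $G$ acts on $N$ through $G/N$. They generate a finite commutative subring $R$ of $\operatorname{End}(N)$, in which they are units. Write $v^r$ for the image of $v\in N$ under $r\in R$.

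The set $\{c^r:r\in R\}$ is a normal subgroup of $G$ containing $c$, so it equals $N$. If $c^r=1$, then $r$ annihilates $N$, because $R$ is commutative. Hence $r\mapsto c^r$ is an isomorphism $(R,+)\to N$.

From $bab^{-1}=ca$, induction gives $b^jab^{-j}=c^{[j]_y}a$. Taking powers gives
$$b^ja^kb^{-j}=c^{[j]_y[k]_x}\,a^k\qquad(j,k\in\mathbb Z). \tag{3}$$

*Step 1: $N\cap B=1$.* Since $G=BA$, we can write $c=b^ja^i$. Then
$$c^{1-x}a=cac^{-1}=b^jab^{-j}=c^{[j]_y}a,$$
so $x=1-[j]_y$. Now $y$ fixes $N\cap B$ pointwise, so $x$ acts on it by $v\mapsto v^{1-j}$. Thus $N\cap B$ is normalised by both $a$ and $b$. It is a normal subgroup of $G$ inside $B$, and is therefore trivial.

*Step 2: the relations.* By Dedekind's law, $NB=(A\cap NB)B$. Step 1 then gives $|A\cap NB|=q$. Hence $q\mid n$ and $NB=\langle a^d\rangle B$.

Write $a^d=wb^h$ with $w\in N$, which is unique by Step 1. Comparing the actions of both sides on $N$ gives $z:=x^d=y^h$. Consequently
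$$a^{dl}=w^{[l]_z}\,b^{hl}\qquad(l\in\mathbb Z). \tag{4}$$
Every element of $N$ lies in some coset $a^{dl}B$, and so equals $w^{[l]_z}$ by Step 1. Since $|R|=|N|$, the map $r\mapsto w^r$ is bijective, and
$$R=\{[l]_z:l\ge0\}. \tag{5}$$
Both $c$ and $w$ generate $N\cong R$ as an $R$-module, so $c=w^g$ for a unit $g$.

From $a^d=wb^h$ we get $ba^db^{-1}=w^{y-1}a^d$. From $b^h=w^{-1}a^d$ we get $b^hab^{-h}=w^{x-1}a$. Comparison with (3) yields
$$y=1+g[d]_x,\qquad x=1+g[h]_y. \tag{6}$$
In particular, (2) holds in $R$.

*Step 3: $R=\mathbb Z_q$.* By (5), the permutation $r\mapsto1+zr$ has a single orbit on $R$, and hence on every quotient ring of $R$. In a quotient that is a field we must have $z=1$, since otherwise $(1-z)^{-1}$ would be a fixed point.

Let $p$ be a prime dividing $q$. By (5), the nonzero $\mathbb F_p$-algebra $R/pR$ is generated by $z$. Since $z=1$ in every quotient field,
$$R/pR\cong\mathbb F_p[X]/(X-1)^s\quad\text{for some } s\ge1,$$
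with $z$ corresponding to $X$.

Suppose that $s\ge2$. Then $R$ has a quotient $E=\mathbb F_p[\varepsilon]/(\varepsilon^2)$ in which $z=1+\varepsilon$.

- If $p$ is odd, then $[p]_z=p+\binom p2\varepsilon=0$ in $E$. So $[l]_z$ takes at most $p$ values in $E$. This contradicts (5), as $|E|=p^2$.
- If $p=2$, then the units $x$ and $y$ of $E$ are congruent to $1$ modulo $\varepsilon$. So (2) gives $g\varepsilon=0$, which is impossible because $g$ is a unit.

Thus $R/pR=\mathbb F_p$ for every prime $p\mid q$. The additive group of $R$ is therefore cyclic, so $R=\mathbb Z_q$ and $N=\langle w\rangle$. We have shown that $z=1$ in each $R/pR$, which is (A1). Conditions (A2) and (A3) follow from (6). ∎

Once Step 1 is known, the cyclicity of $G'$ also follows from a theorem of Conder and Isaacs [CI]. The direct argument above supplies the relations (4)–(6), which we need.

## 4. Proof of Theorem 1

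### The parameters determine the skew-morphism

Keep the notation of Section 3. Given $j$ and $k$, put $l=\operatorname{Log}_z\big(g[j]_y\,x^{-k}[k]_x\big)$. By (3) and (4),
$$b^ja^k=a^k\,w^{g[j]_yx^{-k}[k]_x}\,b^j=a^kw^{[l]_z}b^j=a^{k+dl}\,b^{\,j-hl}.$$
Hence
$$\sigma^j(k)=k+d\operatorname{Log}_z\big(g[j]_y\,x^{-k}[k]_x\big). \tag{7}$$
Taking $j=1$ shows that $\sigma=\sigma_{q,x,g}$ and $\pi(k)=1-hL(k)$.

The triple $(q,x,g)$ of Proposition 4 depends only on the isomorphism class of $(G,a,b)$. We therefore have a map from skew-morphisms to admissible triples, with left inverse $(q,x,g)\mapsto\sigma_{q,x,g}$. To obtain the bijection, it remains to show that this map is onto.

### Every admissible triple occurs

Let $(q,x,g)$ be admissible. Choose $h$ as in (A3), and let $m\ge1$ be least with $[m]_y=0$. By (1),
$$x^d-1=g[h]_y[d]_x=y^h-1,$$
so $y^h=z$.

Let $N=\langle w\rangle$ be cyclic of order $q$. Form $N\rtimes\langle\alpha\rangle$, where $\alpha$ has infinite order and $\alpha w\alpha^{-1}=w^x$. Since $y$ is a unit and $w^g\alpha$ acts on $N$ as $\alpha$ does, the assignment $w\mapsto w^y$, $\alpha\mapsto w^g\alpha$ defines an automorphism of this group. Let an element $\beta$ of infinite order act by this automorphism, and put
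$$\Gamma=(N\rtimes\langle\alpha\rangle)\rtimes\langle\beta\rangle .$$
Then $\Gamma/N\cong\mathbb Z^2$, and (3) holds for $\alpha,\beta$ with $c=w^g$.

The element $\beta^m$ is central, because $[m]_y=0$ and hence $y^m=1$. The elements $\alpha^d$ and $w\beta^h$ induce the same inner automorphism, as we check on generators.

- Both send $w$ to $w^z$.
- The first fixes $\alpha$. The second sends $\alpha$ to $w^{1+g[h]_y-x}\alpha=\alpha$.
- The first sends $\beta$ to $w^{-g[d]_x}\beta$. The second sends $\beta$ to $w^{1-y}\beta$, which is the same element.

So $Z=\langle\alpha^{-d}w\beta^h,\ \beta^m\rangle$ is central in $\Gamma$. Its two generators map to $(-d,h)$ and $(0,m)$ in $\mathbb Z^2$. These vectors are independent and span a lattice $\Lambda$ of index $dm$. Therefore $Z\cap N=1$, and $G=\Gamma/Z$ has order $qdm=nm$.

Regard $N$ as a subgroup of $G$. Let $a,b$ be the images of $\alpha,\beta$, and put $A=\langle a\rangle$ and $B=\langle b\rangle$. Then $a^d=wb^h$, so (4) holds.

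We have $b^m=1$, and $b$ has order exactly $m$ in $G/N=\mathbb Z^2/\Lambda$. Hence $|B|=m$ and $B\cap N=1$. If $a^k\in B$, then reduction modulo $N$ shows that $k=dl$ for some $l$. Now (4) gives $[l]_z=0$, so $q\mid l$ and $n\mid k$. Conversely, (4) gives $a^n=b^{hq}$, and this is $1$ because $[hq]_y=[h]_y[q]_z=0$. Thus $|A|=n$ and $A\cap B=1$. Comparing orders gives $G=AB$.

If $\langle b^j\rangle$ is normal in $G$, then
$$w^{g[j]_y}=b^jab^{-j}a^{-1}\in B\cap N=1.$$
So $m\mid j$ and $b^j=1$. Hence $(G,a,b)$ is a skew triple. Since $g$ is a unit, $G'=N$, and the parameters of this skew triple are $(q,x,g)$. This proves the bijection, together with parts 1 and 2.

### Skew-type and period

By (1), (A3) and $y^h=z$,
$$[hL(k)]_y=[h]_y[L(k)]_z=(x-1)x^{-k}[k]_x=1-x^{-k}.$$
So $\pi(k)\equiv\pi(k')\pmod m$ if and only if $x^k=x^{k'}$. Taking $k'=0$ proves part 3.

By (7), it follows that $\pi(\sigma^j(k))=\pi(k)$ if and only if $z^l=1$, where $[l]_z=g[j]_yx^{-k}[k]_x$. By (1) and (2),
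$$z^l-1=g(z-1)[j]_y\,x^{-k}[k]_x=(x-1)(y^j-1)\,x^{-k}[k]_x .$$
This vanishes for all $k$ exactly when $(x-1)(y^j-1)=0$, which gives the stated period. By (2), the case $j=1$ is equivalent to $z=1$. ∎

**Example.** Take $n=9$ and $(q,x,g)=(9,4,1)$. Then $d=1$, $y=2$, $z=4$ and $h=2$. The formula gives $\sigma=(1\;8\;4\;5\;7\;2)(3\;6)$, which has order $6$, skew-type $3$ and period $2$.

## 5. Proof of Theorem 2

Fix $q\mid n$ and $d=n/q$. We count the pairs $(x,g)$ for which $(q,x,g)$ is admissible. Conditions (A1) and (A2) can be checked one prime at a time. Condition (A3) couples the primes, and the next lemma describes how.

**Lemma 5.** Suppose that $x,g\in\mathbb Z_q^\times$ satisfy (A1) and (A2). For each prime $p\mid q$, let $o_p$ be the order of $y$ modulo $p$, and let $M$ be the least common multiple of the $o_p$. Then (A3) holds if and only if, for every prime $p\mid q$, there is an integer $h_p$ with
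$$x\equiv1+g[h_p]_y\pmod{p^{v_p(q)}}\qquad\text{and}\qquad p^{v_p(M)}\mid h_p. \tag{8}$$

*Proof.* Fix $p$ and put $k=v_p(q)$. We make two observations.

First, any solution $h_p$ of the congruence in (8) is divisible by $o_p$. Indeed, multiplying $x-1\equiv g[h_p]_y$ by $[d]_x$ gives $y^{h_p}\equiv z\equiv1\pmod p$.

Second, the least period $m_p$ of the sequence $[h]_y$ modulo $p^k$ is $o_p$ times a power of $p$. If $o_p>1$, then $y-1$ is invertible modulo $p^k$, so $m_p$ is the order of $y$ modulo $p^k$. If $o_p=1$, then $r\mapsto1+yr$ lies in the $p$-group of affine maps of $\mathbb Z_{p^k}$ whose slope is $1$ modulo $p$.

By the first observation, a solution $h$ of (A3) is divisible by $M$. So it satisfies (8) for every $p$.

Conversely, suppose that the $h_p$ are given, and take $K$ at least as large as every $v_p(M)$ and $v_p(m_p)$. By the Chinese remainder theorem, choose $h$ such that

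- $h\equiv h_p\pmod{p^K}$ for every prime $p\mid q$, and
- $\ell^{v_\ell(M)}\mid h$ for every prime $\ell\mid M$ that does not divide $q$.

Then $M\mid h$, so $h\equiv0\equiv h_p\pmod{o_p}$. By the second observation, $h\equiv h_p\pmod{m_p}$ for every $p\mid q$. Hence $h$ solves (A3). ∎

By Theorem 1, Lemma 5 and the Chinese remainder theorem, Theorem 2 follows from the next lemma.

**Lemma 6.** Let $p$ be a prime, $k,d\ge1$, $o\mid p-1$ and $\mu\ge0$. Then $W_p(k,d,o,\mu)$ is the number of pairs $(x,g)$ of units of $\mathbb Z_{p^k}$ such that

- (i) $x^d\equiv1\pmod p$;
- (ii) $y=1+g[d]_x$ is a unit whose order modulo $p$ is $o$;
- (iii) $x=1+g[h]_y$ for some multiple $h$ of $p^\mu$.

*Proof.* Whenever Lemma 3 applies to $y$, condition (iii) is equivalent to
$$x\equiv1\pmod{p^{\min(\mu,k)}}. \tag{9}$$

*Case 1: $p$ odd and $o=1$.* Condition (ii) says that $[d]_x\equiv0\pmod p$, and this implies (i). Condition (iii) is (9). So $g$ is arbitrary, and has $(p-1)p^{k-1}$ possible values.

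The units modulo $p$ with $[d]_x\equiv0$ are the $\gcd(d,p-1)-1$ nontrivial $d$-th roots of unity, together with $1$ if $p\mid d$. For $\mu=0$, each of these has $p^{k-1}$ lifts. For $\mu\ge1$, condition (9) leaves $\delta\,p^{(k-\mu)_+}$ values of $x$.

*Case 2: $p$ odd and $o>1$.* By (2), conditions (i) and (ii) force $x$ into the cyclic group $U=1+p\mathbb Z_{p^k}$. Then $y-1\equiv gd\pmod p$, so there are no pairs if $p\mid d$.

Suppose that $p\nmid d$. For $x\in U$, the element $[d]_x$ is a unit. So we may use $y$ as a parameter in place of $g=(y-1)/[d]_x$, and $y$ can be any unit of order $o$ modulo $p$. Multiplication by $[d]_x$ shows that the equation in (iii) is equivalent to $x^d=y^h$.

Write $y=\omega y_1$, with $\omega$ of order $o$ and $y_1\in U$ of order $p^f$. For each $f$ with $0\le f\le k-1$, there are $\phi(o)\phi(p^f)$ such $y$. Condition (iii) becomes
$$x^d\in U\cap\langle y^{p^\mu}\rangle=\langle y_1^{p^\mu}\rangle.$$
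Since $x\mapsto x^d$ permutes $U$, this has $p^{(f-\mu)_+}$ solutions. Summing over $f$ gives $\phi(o)T_p(k-1,\mu)$.

*Case 3: $p=2$.* Here $o=1$, condition (i) is automatic, and (ii) holds exactly when $d$ is even. Assume that $d$ is even. For $k=1$ there is one pair, so let $k\ge2$. Since $[h]_y\equiv h\pmod2$, every solution $h$ in (iii) is even. We may therefore replace $\mu$ by $\nu=\max(\mu,1)$. We use the factorisation $[d]_x=(1+x)[d/2]_{x^2}$.

If $4\mid d$, then $y\equiv1\pmod4$. So (9) applies and gives $2^{k-1}\cdot2^{(k-\nu)_+}$ pairs.

If $d\equiv2$ and $x\equiv3\pmod4$, then again $y\equiv1\pmod4$. By (9), these $x$ contribute $2^{k-1}\cdot 2^{k-2}$ pairs when $\nu=1$, and none otherwise.

Finally, let $d\equiv2$ and $x\equiv1\pmod4$. Then $[d]_x\equiv2\pmod4$. So, for fixed $x$, the map $g\mapsto y$ is two-to-one onto the residues $y\equiv3\pmod4$. We have $[2l]_y=(1+y)[l]_{y^2}$, and Lemma 3 applies to $y^2$. Thus (iii) is equivalent to
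$$x-1\in2^{\nu-1}(1+y)\,\mathbb Z_{2^k}.$$
For $0\le f\le k-2$, there are $\phi(2^f)$ values of $y$ for which $1+y$ has additive order $2^f$. For each of them, the displayed ideal has $2^{(f-\nu+1)_+}$ elements, all divisible by $4$. The contribution is therefore $2T_2(k-2,\nu-1)$. ∎

## 6. Consequences

**Corollary 7.**

(a) For every $n$, we have $S(n)\le\sum_{q\mid n}\phi(q)^2\le n\phi(n)$.

(b) For an odd prime $p$ and $e\ge1$,
$$S(p^e)=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1},\qquad S(2p^e)=S(p^e)+\frac{p^{2e}-1}{p+1}.$$

(c) For $e\ge3$, we have $S(2^e)=(7\cdot4^{e-2}+8)/6$.

(d) For square-free $n$,
$$S(n)=\sum_{drs=n}\ \prod_{p\mid r}(p-1)\big(\gcd(d,p-1)-1\big)\prod_{p\mid s}\big((p-1)_{r'}-1\big),$$
where $(p-1)_{r'}$ is the largest divisor of $p-1$ coprime to $r$.

*Proof.* Part (a) follows from Theorem 1, since $\phi(q)\le\phi(n)$ for $q\mid n$ and $\sum_{q\mid n}\phi(q)=n$.

For (b) and (c), note that $T_p(j,0)=(p^{2j+1}+1)/(p+1)$. For odd $p$, Theorem 2 gives
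$$S(p^e)=1+\sum_{k=1}^{e-1}(p-1)p^{2k-2}+(p-2)\,T_p(e-1,0).$$
For $n=2p^e$, even $q$ contribute nothing. Each $q=p^k$ with $1\le k\le e$ contributes $(p-1)p^{2k-2}$ more than it does for $n=p^e$. For $e\ge 3$, Theorem 2 also gives
$$S(2^e)=1+\sum_{k=1}^{e-2}4^{k-1}+2^{2e-5}+2T_2(e-3,0).$$
Summing the geometric series proves (b) and (c).

For (d), write $q=rs$, where $r$ is the product of the primes with $o_p=1$. Here $\gcd(d,q)=1$. So a nonzero term requires $q$ to be odd and $M$ to be coprime to $r$. For $p\mid s$, the sum of $\phi(o)$ over the divisors $o>1$ of $p-1$ coprime to $r$ is $(p-1)_{r'}-1$. The terms of the stated formula with $rs$ even vanish, as required. ∎

The first formula in (b) is the enumeration theorem of [KN2]. I recall the formula in (c) from work of Bachratý, but have not been able to verify a reference, and I claim no priority for that special case.

**Remark (skew-type four).** Let $n=2^e\ge32$. By Theorem 1, skew-type four means that $x$ has order $4$ modulo $q=2^k$. This requires $k\ge4$, and there are then four such $x$. Case 3 of Lemma 6, with $\mu=0$, gives the following counts.

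- For $4\le k\le e-2$, every $g$ is allowed and $z=1$. This gives $\sum_{k=4}^{e-2} 2^{k+1}=n-32$ smooth skew-morphisms.
- For $k=e-1$ we have $z\ne1$. The two values $x\equiv3\pmod4$ give $n/2$ skew-morphisms. The two values $x=1\pm2^{k-2}$ give $4(2^{k-2}-2)=n/2-8$. So there are $n-8$ non-smooth ones.

The smooth count agrees with [H, Theorem 1.2]. The non-smooth count agrees with [H, Theorem 1.3] for $n=32$, but is smaller for $n\ge64$. Class (2) of that theorem counts the values of a parameter $v$ separately, although $v$ does not occur in its formula for the permutation. When $v$ is disregarded, the list there has exactly $n-8$ entries.
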